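\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Exact network inference from lag times at two coupling strengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Synchronization is regarded as an obstacle to network inference, because it makes the signals of all the units look alike. Previous studies found that the lag times of the cross-correlations help to classify links, but only partially. We prove that, in the synchronized regime, the lags at two values of the coupling strength determine every link. Neither the number of links nor the natural frequencies need to be known, and no unit is driven. For strongly coupled non-identical R\"ossler oscillators we derive a second-order law for the lags whose coefficients do not depend on the trajectory, chaotic or not. For networks of bounded degree it gives exact inference with high probability, with coupling strength, record length, timing precision and running time all polynomial in the network size. For phase oscillators strong coupling is unnecessary. Locked states at any two coupling strengths determine any connected network, for almost all frequencies, whereas one coupling strength cannot. For Kuramoto networks with unknown real weights and degrees at most $d$, the links are determined by $d+1$ coupling strengths.
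\end{abstract}

\maketitle

\section{Introduction}

In many complex systems the activity of the units can be recorded, while the connections between them cannot. Brain and climate networks, for example, are built by comparing recorded signals in pairs and joining the most similar ones \cite{brain,climate}. The comparison usually involves shifting one signal in time, so that it yields a lag, $\tau_{ij}$, as well as a similarity, $S_{ij}$.

Rubido and Masoller \cite{RM} asked whether these lags reveal the true links. They applied thresholds to $S_{ij}$ and $\tau_{ij}$, tuned to the known number of links, in a network of twelve R\"ossler circuits. The lags reduced some kinds of errors, but the reconstruction remained imperfect and failed once the circuits synchronized. They suggested that the variation of the lags with the coupling strength might be useful when the number of links is unknown. Leyva and Masoller \cite{LM} later tested the threshold criteria on larger R\"ossler and Kuramoto networks, and found that lags improve the classification for some coupling strengths. Both studies are empirical. Recent theory addresses the size of pairwise correlations, and when it separates direct from indirect interactions \cite{Malizia,Legare}.

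Synchronized networks can be reconstructed if more is given. Timme \cite{Timme} and Yu and Parlitz \cite{Yu} apply known driving signals to the nodes in repeated experiments. Other methods change the frequencies of individual nodes \cite{Prignano,Alderisio}, or fit the equations of motion to resolved trajectories, such as transients towards synchrony \cite{Shandilya,Pikovsky}. Lampert, Gr\"un and Scholtes \cite{Lampert} need only one locked state, but they take the graph as known and infer the couplings between classes of nodes.

Here we show that the suggestion of Ref.~\cite{RM} leads to exact inference. It is known that mismatched chaotic oscillators synchronize with a lag \cite{RPK} that decays like the inverse of the coupling strength $k$ \cite{Hramov}. In networks of phase oscillators the corresponding leading term is the Laplacian pseudoinverse applied to the frequencies \cite{Skardal}. When the frequencies are unknown, this term is compatible with every connected graph. We show that the graph is encoded in the departure from the $1/k$ law, and that two coupling strengths suffice to extract it. To our knowledge, these are the first guarantees of exact reconstruction from lag times with unknown frequencies and no intervention on individual nodes.

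\section{Data}
\label{sec:data}

Our results are analytical, and the data are the signals produced by two standard models. The network has $N\ge3$ nodes and is connected and undirected. Its adjacency matrix $A$ has entries $0$ and $1$, except in Theorem~\ref{thm:weights} and its lemma. We write $\Lap$ for the Laplacian, $\Lap^+$ for its pseudoinverse, $\lambda_2$ for its smallest positive eigenvalue, and $P$ for the projection that subtracts from a vector the average of its entries. Products of vectors are entrywise, unless marked with a dot. One signal, $y_i(t)$, is observed at each node.

The first model is a network of R\"ossler oscillators,
\begin{equation}
\begin{aligned}
\dot x_i&=-\omega_i y_i-z_i-\gamma_x k(\Lap x)_i,\\
\dot y_i&=\omega_i x_i+a y_i-k(\Lap y)_i,\\
\dot z_i&=b_i+z_i(x_i-c_i)-\gamma_z k(\Lap z)_i .
\end{aligned}
\label{eq:ros}
\end{equation}
The observer knows $a$ and $k$, but not $\omega_i$, $b_i$, $c_i$, $\gamma_x$ or $\gamma_z$. We fix a constant $R>1$ such that $a,\omega_i,\gamma_x,\gamma_z\in[1/R,R]$ and $|b_i|,|c_i|\le R$. The mismatch need not be small. Let $X$, $Y$ and $\bar\omega$ be the averages over the nodes of $x_i$, $y_i$ and $\omega_i$. A record of length $T$ is \emph{admissible} if it comes from a solution, defined for all real $t$, with
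\begin{equation}
\sup_{i,t}\max\{|x_i|,|y_i|,|z_i|\}\le R,\qquad \frac1T\int_0^T\dot Y^2\,dt\ge\frac1R .
\label{eq:adm}
\end{equation}
In words, transients have died out, the motion is bounded, and it has not come to rest. We do not assume periodicity, hyperbolicity or ergodicity, and different records may come from different attractors.

The second model is a network of phase oscillators,
\begin{equation}
\dot\phi_i=\omega_i+k\sum_jA_{ij}H(\phi_j-\phi_i),\qquad y_i=\cos\phi_i .
\label{eq:phase}
\end{equation}
Here $H$ is a known real trigonometric polynomial with $H(0)=0$ and $H'(0)\ne0$; the Kuramoto model has $H=\sin$. Again $k>0$ is known and the $\omega_i$ are not. The records come from locked states, $\phi_i=\Omega t+\psi_i$, whose common frequency $\Omega\neq0$ is read from the signals.

\section{Methods}
\label{sec:methods}

Let $\bar y_i$ be the time average of $y_i$ over $[0,T]$, and let
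\begin{equation}
C_{ij}(\tau)=\frac1T\int_0^T\big(y_i(t)-\bar y_i\big)\,y_j(t+\tau)\,dt .
\end{equation}
The lag $\tau_{ij}$ is the position of the local maximum of $C_{ij}$ closest to $\tau=0$. Normalizing the signals does not move it. For a locked state of Eq.~(\ref{eq:phase}), observed over whole periods, $C_{ij}(\tau)=\frac12\cos(\Omega\tau+\psi_j-\psi_i)$, so $\Omega\tau_{ij}=\psi_i-\psi_j$ modulo $2\pi$.

We use three criteria. Each returns the neighbors of a node $i$, and hence one row of the inferred matrix $A^*$.

\begin{enumerate}
\item \textbf{EXP} (expansion, for R\"ossler oscillators). Let $\ell(k)$ be the vector of measured lags $\tau_{j1}$ relative to node $1$, with $\ell_1=0$, and put $\vartheta(k)=P\ell(k)$. From records at $k$ and $2k$ compute
\begin{equation}
\hat u=k\,[4\vartheta(2k)-\vartheta(k)],\qquad
\hat v=\frac{k^2}{a}\,[\vartheta(k)-2\vartheta(2k)]-\frac{\hat u^2}{2}.
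\label{eq:hat}
\end{equation}
Let $d$ be an upper bound on the degrees; $d=N-1$ is allowed. Among the sets $J$ of at most $d$ nodes other than $i$, return the one that minimizes $|r_i(J)|$, where
\begin{equation}
r_i(J)=\sum_{j\in J}(\hat v_i-\hat v_j)-\hat u_i .
\label{eq:res}
\end{equation}

\item \textbf{BAL} (balance, for phase oscillators). From records at $k_1\ne k_2$, return the largest set $J$ of nodes other than $i$ such that
\begin{equation}
\Omega_1-k_1\sum_{j\in J}H\big(\Omega_1\tau^{(1)}_{ji}\big)=\Omega_2-k_2\sum_{j\in J}H\big(\Omega_2\tau^{(2)}_{ji}\big).
\label{eq:bal}
\end{equation}

\item \textbf{LIN} (linear system, for weighted Kuramoto networks). From records at $k_1,\dots,k_M$, form the equations
\begin{equation}
k_m\sum_{j\ne i}w_j\sin\big(\Omega_m\tau^{(m)}_{ij}\big)=w_0,\qquad m=1,\dots,M,
\label{eq:lin}
\end{equation}
in the $N$ unknowns $w_0$ and $w_j$, $j\ne i$. Return the nodes $j$ for which some solution has $w_j\ne0$.
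\end{enumerate}

BAL and LIN eliminate $\omega_i$ by comparing locking conditions, an idea used in Ref.~\cite{Timme}. There the experimenter chooses a known input vector for each run. Here all the runs share one unknown vector $\omega$, and the difficulty is to prove that the equations have no spurious solutions.

As in Ref.~\cite{RM}, the error $\Delta$ is the fraction of node pairs that are misclassified. We write $\Delta=0$ when $A^*=A$.

\section{Results}
\label{sec:results}

We first determine how the lags of the R\"ossler network vary with the coupling. Define
\begin{equation}
u=\Lap^+\omega/\bar\omega,\qquad v=\Lap^+u,\qquad \Lambda=\sqrt N/\lambda_2,\qquad \eps=\Lambda/k .
\end{equation}
In Theorems~\ref{thm:law} and \ref{thm:ros}, the constants $\eps_0>0$ and $K$, and those implied by $O(\cdot)$, depend only on $R$. In particular they do not depend on $N$ or on the graph.

\begin{theorem}
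\label{thm:law}
If $\eps\le\eps_0$ and $1/T\le\eps_0$, every admissible record satisfies
\begin{equation}
\tau_{ij}=\theta_i-\theta_j+O\big(\eps^3+T^{-1}\big),\qquad
\theta_i=\frac{u_i}{k}+\frac{a\,(u_i^2+2v_i)}{k^2}.
\label{eq:law}
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: uniform bounds.} Let $\|\cdot\|$ be the supremum over nodes and times. Suppose that $\xi(t)$ has zero sum, that $\xi$ and $r$ are bounded on the real line, and that $\dot\xi+\gamma k\Lap\xi=Pr$. Then $\xi(t)=\int_0^\infty e^{-\gamma ks\Lap}Pr(t-s)\,ds$. The entries of the integrand are at most $\sqrt N e^{-\gamma k\lambda_2s}\|r\|$ in modulus, so
\begin{equation}
\|\xi\|\le(\eps/\gamma)\,\|r\| .
\label{eq:basic}
\end{equation}
Applied to Eq.~(\ref{eq:ros}), this shows that $Px$, $Py$ and $Pz$ are $O(\eps)$.

The same holds for their time derivatives, by induction on the order $n$. Let $m_n$ be the largest norm of the $n$th derivatives of $Px,Py,Pz$. It is finite, since the solution is bounded and the vector field is polynomial. The coupling cancels from the equations for the node averages, so their $n$th derivatives are $O(1)$ by the induction hypothesis. Now differentiate Eq.~(\ref{eq:ros}) $n$ times. Apart from the coupling, the right-hand sides are linear in the $n$th derivatives, with coefficients bounded independently of $n$, plus terms that are $O(1)$. Thus (\ref{eq:basic}) gives $m_n\le K\eps m_n+O(\eps)$, and $m_n=O(\eps)$ once $K\eps_0\le1/2$.

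In Step 2, a remainder $O(\eps^p)$ is understood to obey the same bound after differentiation in time, with a constant that depends on the order. The estimate (\ref{eq:basic}) respects this convention, and only finitely many orders are used.

\emph{Step 2: the observed signals.} Put $\delta=P\omega$, $U=u/k$ and $V=v/k^2$. Then
\[
k\Lap U=\delta/\bar\omega,\qquad k\Lap V=U,\qquad U=O(\eps),\qquad V=O(\eps^2).
\]
By Step 1, $(\partial_t+\gamma_xk\Lap)Px=-\delta Y+O(\eps)$ and $(\partial_t+k\Lap)Py=\delta X+O(\eps)$. Applying (\ref{eq:basic}) to $Px+(\bar\omega/\gamma_x)UY$ and to $Py-\bar\omega UX$ gives
\begin{equation}
Px=-(\bar\omega/\gamma_x)\,UY+O(\eps^2),\qquad Py=\bar\omega\,UX+O(\eps^2).
\end{equation}
Let $g=\dot Y-aY$. Averaging the $y$ equation over the nodes yields $g=\bar\omega X+\mu Y+O(\eps^2)$, where $\mu=O(\eps)$ is a constant. Hence $Py=Ug+O(\eps^2)$, and
\[
(\partial_t+k\Lap)Py=\delta X+P(\omega\,Px)+aPy=\frac{\delta}{\bar\omega}\,g+aUg+\beta Y+O(\eps^2).
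\]
Here $\beta=-\mu\delta/\bar\omega-(\bar\omega/\gamma_x)P(\omega U)$ is a constant zero-sum vector of size $O(\eps)$. The function
\[
Ug+V(ag-\dot g)+k^{-1}(\Lap^+\beta)\,Y
\]
solves the same equation up to $O(\eps^2)$. By (\ref{eq:basic}) it differs from $Py$ by $O(\eps^3)$. Since $ag-\dot g=2a\dot Y-\ddot Y-a^2Y$, we obtain
\[
y_i=\alpha_iY+(U_i+2aV_i)\dot Y-V_i\ddot Y+O(\eps^3),
\]
with constants $\alpha_i=1-aU_i+O(\eps^2)$. Now $(U_i+2aV_i)/\alpha_i=\theta_i+O(\eps^3)$. Taylor's formula therefore gives
\begin{equation}
y_i(t)=\alpha_i\,(Y-\kappa_i\ddot Y)(t+\theta_i)+O(\eps^3),\qquad \kappa_i=V_i+\theta_i^2/2=O(\eps^2).
\label{eq:shape}
\end{equation}

\emph{Step 3: the peak.} By (\ref{eq:shape}),
\[
y_i(t)\,\dot y_j(t+\theta_i-\theta_j)=\alpha_i\alpha_j\big(Y\dot Y-\kappa_i\ddot Y\dot Y-\kappa_jY\dddot Y\big)(t+\theta_i)+O(\eps^3).
\]
The three products are the derivatives of the bounded functions $Y^2/2$, $\dot Y^2/2$ and $Y\ddot Y-\dot Y^2/2$. Their time averages are thus $O(1/T)$, and so is that of $\bar y_i\dot y_j$. Consequently
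\[
C_{ij}'(\theta_i-\theta_j)=O(\eps^3+T^{-1}).
\]
An integration by parts and Step 1 give
\[
C_{ij}''(\tau)=-\frac1T\int_0^T\dot Y^2dt+O\big(\eps+|\tau|+T^{-1}\big).
\]
By (\ref{eq:adm}), for small $\eps_0$ we have $C_{ij}''\le-1/(2R)$ on an interval $|\tau|\le\tau_0$ that depends only on $R$. Also $\theta_i-\theta_j=O(\eps)$. After decreasing $\eps_0$ if necessary, $C_{ij}$ has exactly one critical point in this interval. It is a maximum, and it lies within $2R\,|C_{ij}'(\theta_i-\theta_j)|$ of $\theta_i-\theta_j$.
\end{proof}

No average over the attractor appears in $\theta_i$. Two unrelated chaotic records can therefore be compared to second order in $1/k$. The comparison yields both $u$ and $v$, and these satisfy $\Lap v=u$, an equation for the network that is free of the unknown parameters.

\begin{theorem}
\label{thm:ros}
Fix any connected network with degrees at most $d$. Let the frequencies $\omega_i\in[1/R,R]$ be independent, with probability densities at most $\rho$. Suppose that $k\ge1$, that each lag is measured with error at most $\eta$, and that $\eps$, $1/T$ and $\eta$ are at most $\eps_0$. Outside a set of frequencies of probability at most
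\begin{equation}
K\rho\,d^3N^{d+3/2}\left(\frac{\Lambda^3}{k}+\frac{k^2}{T}+k^2\eta\right),
\label{eq:prob}
\end{equation}
EXP gives $\Delta=0$ for all admissible records at $k$ and $2k$ and all such measurement errors.
\end{theorem}

\begin{proof}
Let $e=\eps^3+T^{-1}+\eta$; we may assume $e\le1$ and $\eps\le1$. Theorem~\ref{thm:law} gives
\[
\vartheta(k)=\frac uk+\frac{aP(u^2)+2av}{k^2}+O(e),
\]
and the same formula holds at $2k$. By (\ref{eq:hat}), $\hat u=u+O(ke)$. Since $u=O(\Lambda)$ and $\Lambda\le k$, we have $\hat u^2=u^2+O(k^2e)$. Hence $\hat v=v+O(k^2e)$, up to a constant vector that cancels in (\ref{eq:res}). Using $u_i=\sum_jA_{ij}(v_i-v_j)$, we find
\begin{equation}
r_i(J)=q\cdot v+O(dk^2e),\qquad q=\sum_{j\ne i}\big(1_{j\in J}-A_{ij}\big)(\mathbf e_i-\mathbf e_j),
\end{equation}
where the $\mathbf e_j$ are the coordinate vectors. For the true set of neighbors, $q=0$. For any other set, $q$ is a nonzero integer vector of zero sum. A mistake therefore requires $|q\cdot v|=O(dk^2e)$ for one of these nonzero vectors, which is a condition on $\omega$ alone.

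We have $\bar\omega\,q\cdot v=q'\cdot\omega$, where $q'=(\Lap^+)^2q$. The eigenvalues of $\Lap$ are at most $2d$, so $q'$ has Euclidean norm at least $1/(4d^2)$. One of its entries thus has modulus at least $1/(4d^2\sqrt N)$. Conditioning on the other frequencies shows that $q'\cdot\omega$ has a density bounded by $4\rho d^2\sqrt N$. As $\bar\omega\le R$, each wrong set contributes a probability $O(\rho d^3\sqrt N k^2e)$. There are $N$ nodes and at most $N^d$ sets for each, and summing gives (\ref{eq:prob}).
\end{proof}

The bound (\ref{eq:prob}) can be made arbitrarily small for every connected network, by choosing first $k$ and then $T$ and $\eta$. Since $\lambda_2\ge4/N^2$ \cite{Mohar}, we have $\Lambda\le N^{5/2}$. For fixed $R$ and $\rho$, a failure probability below $1/N$ is therefore reached with $k$, $T$, $1/\eta$ and the number of arithmetic operations all equal to $N^{O(d)}$.

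In particular, $2(N-1)$ lags of $O(d\log N)$ bits each are enough. This precision is optimal up to a constant factor. For fixed $d\ge3$ and even $dN$, there are $N^{(d/2-o(1))N}$ connected labeled $d$-regular graphs \cite{Bollobas}. A rule that reads $2(N-1)$ numbers of $B$ bits has at most $2^{2(N-1)B}$ outputs, so it needs $B\ge(d/4-o(1))\log_2N$ to be able to return each of them.

We turn to phase oscillators, for which the assumption of strong coupling can be removed. Two observations show what cannot be done with a single locked state.

First, thresholds fail. All pairs have the same maximal correlation, so only the rule $|\tau_{ij}|<\tau_{th}$ remains. If it links a node to three others, two of these lie on the same side of it on the phase circle, and it links them to each other too. No threshold can thus recover a network in which some node has three mutually unlinked neighbors.

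Second, any other rule fails as well. Given a locked state and any connected graph $A'$, the frequencies $\omega_i'=\Omega-k\sum_jA'_{ij}H(\psi_j-\psi_i)$ produce exactly the same signals on $A'$. If $H'(0)>0$ and the phase differences are small, the state is stable on both graphs, because its linearization is close to $-kH'(0)$ times the respective Laplacian. The ambiguity occurs on open sets of frequencies, since the map (\ref{eq:Phi}) below is locally invertible near $\psi=0$ for both graphs. The number of coupling strengths in the next theorem is therefore the least possible.

\begin{theorem}
\label{thm:phase}
Fix a connected network, a coupling function $H$ as in Sec.~\ref{sec:data}, and any two distinct positive values $k_1,k_2$. There is a nonzero polynomial $Q$ with the following property. If $Q(\omega)\ne0$, then BAL gives $\Delta=0$ for every pair of locked states at $k_1$ and $k_2$. In particular, the inference is exact for almost all frequencies for which such states exist.
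\end{theorem}

The states may be twisted, close to the locking threshold, or on different branches. To prove the theorem, set $\psi_N=0$ and $\nu=\Omega/k$, and define
\begin{equation}
\Phi_l(\psi,\nu)=\nu-\sum_nA_{ln}H(\psi_n-\psi_l).
\label{eq:Phi}
\end{equation}
The locked states are the solutions of $\Phi(\psi,\nu)=\omega/k$. We have $\Phi(0,0)=0$, and the derivative of $\Phi$ at $\psi=0$ is the invertible map $(\psi',\nu')\mapsto\nu'\one+H'(0)\Lap\psi'$. Let $\mathcal R$ be the ring of complex polynomials in $\nu$ and $e^{\pm\ii\psi_1},\dots,e^{\pm\ii\psi_{N-1}}$.

\begin{lemma}
\label{lem:cone}
Suppose that $h\in\mathcal R$ is not a linear combination of $\Phi_1,\dots,\Phi_N$. There is a nonzero polynomial $Q_h$ such that $Q_h(\omega)=0$ whenever locked states at $k_1$ and $k_2$ satisfy $k_1h(\psi^{(1)},\nu_1)=k_2h(\psi^{(2)},\nu_2)$.
\end{lemma}

\begin{proof}
The ring $\mathcal R$ is an integral domain of transcendence degree $N$. Hence there is an irreducible polynomial $\Pi(p,w)$ in $N+1$ variables with $\Pi(\Phi,h)\equiv0$. It has positive degree in $w$, because the image of $\Phi$ contains an open set. Consider the irreducible polynomials
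\[
\Pi_m(\omega,w)=\Pi(\omega/k_m,\,w/k_m),\qquad m=1,2 .
\]
For two states as in the lemma, $\Pi_1(\omega,\cdot)$ and $\Pi_2(\omega,\cdot)$ have a common root, namely the common value of $k_mh$. If $\Pi_1$ and $\Pi_2$ are not proportional, they are coprime. Their resultant in $w$ is then a nonzero polynomial in $\omega$, which we take as $Q_h$.

Suppose instead that they are proportional. The homogeneous part of degree $n$ of $\Pi_2$ is $(k_1/k_2)^n$ times that of $\Pi_1$. These factors are distinct, so $\Pi$ is homogeneous. On a small ball about $0\in\mathbb R^N$, define the analytic function $\tilde h=h\circ\Phi^{-1}$, using the local inverse at $(0,0)$. Homogeneity gives
\[
\Pi\big(p,\tilde h(sp)/s\big)=0\qquad\text{for }0<s\le1 .
\]
For a dense set of $p$, the polynomial $\Pi(p,\cdot)$ is nonzero. For such $p$ the continuous function $s\mapsto\tilde h(sp)/s$ takes finitely many values, so it is constant. Letting $s\to0$ gives $\tilde h(0)=0$ and $\tilde h(p)=\nabla\tilde h(0)\cdot p$. By continuity this holds on the whole ball. Thus $h$ is a linear combination of the $\Phi_l$ near $(0,0)$, and by analyticity everywhere. This contradicts the hypothesis.
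\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
Equation~(\ref{eq:bal}) is the condition in Lemma~\ref{lem:cone} for $h=\nu-\sum_{j\in J}H(\psi_j-\psi_i)$. The true set of neighbors satisfies it, both sides being $\omega_i$. Suppose that $J$ contains a node $j$ that is not linked to $i$. Since $H$ is not constant, $h$ contains a Fourier mode $e^{\ii n(\psi_j-\psi_i)}$ with $n\ne0$. Distinct pairs of nodes have distinct nonconstant modes, so this mode occurs in none of the $\Phi_l$, and the lemma applies. Let $Q$ be the product of the $Q_h$ over all such $i$ and $J$. If $Q(\omega)\neq0$, every set that satisfies (\ref{eq:bal}) consists of true neighbors, so the largest one is the correct one.
\end{proof}

BAL searches through finitely many candidates. Unknown real weights give a continuum of them, and these can be excluded with more coupling strengths.

\begin{theorem}
\label{thm:weights}
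Let $H=\sin$, and let $A$ be any symmetric matrix of nonnegative weights whose graph is connected. For almost every $(\omega,k_1,\dots,k_M)$, and every choice of locked states at these coupling strengths, the following hold.

(a) If $M\ge N-1$, LIN returns exactly the neighbors of every node.

(b) If all nodes have at most $d$ neighbors and $M\ge d+1$, the same is true when LIN uses only the solutions with at most $d$ nonzero entries $w_j$, $j\ne0$.
\end{theorem}

Part (a) requires only Gaussian elimination, so it takes polynomially many arithmetic operations whatever the degrees.

For the proof, fix $i$, set $\psi_i=0$, and let $\zeta_l=e^{\ii\psi_l}$, $l\ne i$, range over the nonzero complex numbers. The functions
\[
F_l=\sum_nA_{ln}\sin(\psi_l-\psi_n),\qquad \sigma_l=\sin(\psi_i-\psi_l)
\]
are Laurent polynomials in $\zeta$. The map $F$ takes values in the space of zero-sum vectors, and the locked states are the real solutions $\psi$ of $F=P\omega/k$. At $\psi=0$ the derivative $DF$ is $\Lap$, which is invertible onto that space. Through each point $\zeta$ where $DF$ is invertible passes a unique analytic \emph{branch} $\zeta(s)$, defined for $s$ near $1$ by $\zeta(1)=\zeta$ and $F(\zeta(s))=sF(\zeta)$. It describes the change of the state when $k$ is replaced by $k/s$.

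\begin{lemma}
\label{lem:branch}
There is a proper algebraic subset $\Sigma$, containing the points where $DF$ is singular, with the following property. If $\zeta\notin\Sigma$ and $\sum_{l\ne i}w_l\sigma_l$ is a constant multiple of $s$ along the branch through $\zeta$, then $w_j=0$ for every $j$ not linked to $i$.
\end{lemma}

\begin{proof}
Along branches, $s\,d/ds$ acts as the rational vector field $E=(DF)^{-1}F$. The hypothesis on $w$ is equivalent to
\[
\sum_{l\ne i}w_l\,\big(E^n(E-1)\sigma_l\big)(\zeta)=0\qquad\text{for all }n\ge0 .
\]
These equations force $w_j=0$ exactly when deleting column $j$ lowers the rank of their matrix. The entries are rational functions and there are finitely many columns. The rank, with or without any one column, is therefore constant outside a proper algebraic subset $\Sigma$, in which we include the singular points of $DF$. It remains to find, for each $j$ not linked to $i$, a nonempty open set of points at which $w_j=0$ is forced.

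We use branches that go to infinity, whose limits are facet systems of the kind studied by Chen \cite{Chen}. Let $r(l)$ be the graph distance from $j$ to $l$, and let $D=r(i)\ge2$. Define
\[
f(l)=\begin{cases}D-r(l),& r(l)\le D,\\ (r(l)-D)\bmod 2,& r(l)>D.\end{cases}
\]
Then $f(i)=0$, $f(j)=D$, and $0\le f(l)\le D-1$ for $l\ne j$. Across a link, $f$ changes by $\pm1$ if $r$ changes, and by $0$ otherwise. The links of the first kind contain a shortest path from $j$ to every node, so they form a connected spanning subgraph.

Substitute $\zeta_l=s^{f(l)}\xi_l$, with $\xi_i=1$. Then $F/s=G(\xi,1/s)$, where $G$ is polynomial in $1/s$ and
\[
G(\xi,0)=\frac1{2\ii}\sum_{f(l)=f(n)+1}A_{ln}\frac{\xi_l}{\xi_n}\,(\mathbf e_l-\mathbf e_n).
\]
At $\xi=\one$, the derivative with respect to $\log\xi$ is $1/(2\ii)$ times the weighted Laplacian of that subgraph, so it is invertible. By the implicit function theorem, $G(\xi,1/s)=p$ has an analytic solution $\xi(p,1/s)$ close to $\one$, for $p$ near $G(\one,0)$ and $s$ larger than some $s_0$. For fixed $s_1>s_0$, the corresponding points $\zeta(p,s_1)$ fill an open set as $p$ varies. The curves $s\mapsto\zeta(p,s)$ satisfy $F=sp$, so up to a rescaling of $s$ they are the branches through these points.

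If $\sum w_l\sigma_l$ is a multiple of $s$ near $s_1$ on such a curve, it is so for all $s>s_0$, by analyticity. As $s\to\infty$, $|\sigma_j|$ grows like $s^D$, while $s$ and all the other $\sigma_l$ are $O(s^{D-1})$. Hence $w_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
The points of $\Sigma$ with real phases form a null set, and so does their image under $F$. By Fubini's theorem, for almost every $\omega$ the vector $P\omega/k$ avoids this image for almost every $k$. Fix such an $\omega$ and consider only such $k$. The locked states then lie outside $\Sigma$. For each $k$ they are finite in number, being nondegenerate solutions on a compact torus.

Call a vector $(w_0,w)$ \emph{false} if $w_j\ne0$ for some $j$ not linked to $i$. For a false vector, Lemma~\ref{lem:branch} shows that $k\sum w_l\sigma_l$ is a nonconstant analytic function of $k$ along the branch through each of these states. The pairs $(k,\psi)$ at which it equals $w_0$ are isolated, and hence countable. So, for almost every $k$, this vector violates Eq.~(\ref{eq:lin}) in every locked state.

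Add the equations one at a time. For each of the finitely many choices of earlier states, if the current solution space contains a false vector, then almost every next value of $k$ lowers its dimension. The set of $(\omega,k_1,\dots,k_M)$ for which some such step fails is semialgebraic, hence measurable, and by Fubini's theorem it is null. Outside it, a false vector can survive all $M$ equations only if the dimension drops $M$ times.

The true vector, $w_j=A_{ij}$ and $w_0=\omega_i-\bar\omega$, is always a solution, so no neighbor is missed. In (a), the dimension starts at $N$, and after $N-1$ drops the space cannot contain both the true vector and a false one. In (b), apply the same argument to the vectors supported on each fixed set of at most $d$ nodes. The dimension starts at $d+1$ or less, and after $d+1$ drops no false vector remains. Finally, take the union of the exceptional null sets over these sets and over $i$.
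\end{proof}

\section{Conclusions and discussion}

Lag times can identify a network completely, in the synchronized regime where threshold criteria break down, and without knowledge of the number of links. For R\"ossler oscillators, the lags at $k$ and $2k$ give exact inference with explicit bounds on the record length and the timing errors. For phase oscillators, any two coupling strengths at which the network locks are sufficient for almost all frequencies, and one is not. With more coupling strengths, the links of a weighted Kuramoto network follow from linear algebra.

The information comes from the correction to the $1/k$ decay of the lags. In the R\"ossler network this correction is proportional to the parameter $a$, which makes the oscillation spiral outwards. In the phase model it is due to the nonlinearity of $H$. Some mismatch is essential in both cases, since identical units in complete synchrony have zero lags on every graph.

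The results have limitations. Unlike thresholding, our criteria assume that the form of the model is known and that the global coupling can be varied. Theorem~\ref{thm:ros} needs coupling in all three variables, with arbitrary positive gains, and a common value of $a$. It does not cover circuits coupled through a single variable, and we have not tested the criteria on the recordings of Refs.~\cite{RM,LM}. The coupling strength and precision that it requires are polynomial in $N$ for bounded degree, but may be large in practice. Theorems~\ref{thm:phase} and \ref{thm:weights} need no strong coupling, but they are stated for exact lags. Error bounds at moderate coupling, and the effect of dynamical noise, remain open.

\end{document}
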